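\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
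\newcommand{\cV}{\mathcal{V}}

\title[Boundary structure of Poincar\'e gauge gravity]{Boundary structure of Poincar\'e gauge gravity: torsion of spin one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a parity-invariant quadratic Poincar\'e gauge theory with massive torsion, free of ghosts and tachyons, has a boundary two-form of constant rank near the vacuum if and only if its curvature-squared terms reduce to the squares of the scalar and pseudoscalar curvatures. Torsion particles of spin one or two therefore always cause constraint bifurcation, as the work of Yo and Nester suggested.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
This paper studies the boundary structure of Poincar\'e gauge gravity, using the method that Cattaneo and Schiavina applied to the Palatini--Cartan--Holst action in \cite{CS}. Its aim is to decide which torsion particles are compatible with a regular phase space.

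According to Kijowski and Tulczyjew \cite{KT}, the variation of an action induces a closed two-form on the boundary values of the fields. The phase space is the quotient by the kernel of this form, and the BV-BFV formalism \cite{CMR} rests on the same reduction. The idea of \cite{CS} is to use the constancy of the rank as a test of a theory. One writes the equations of the kernel for a coframe and a Lorentz connection, and looks for singular equations along the components of the connection that the form should not see. In \cite{CS} the singularity comes from the BV extension. Here it will appear among the classical fields.

Poincar\'e gauge theory has the same fields, but its Lagrangian also contains terms quadratic in torsion and curvature. Besides the graviton, its linearisation may contain particles of spin and parity $0^\pm$, $1^\pm$, $2^\pm$. Couplings for which none of them is a ghost (a particle of negative energy) or a tachyon were found by Sezgin and van Nieuwenhuizen \cite{SvN} and by Hayashi and Shirafuji \cite{HS}. For parity-odd terms see \cite{Kar,BC}. These couplings are degenerate, and they produce additional primary constraints \cite{BN}.

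Chen, Nester and Yo \cite{CNY} observed that the matrix of Poisson brackets of such constraints can change rank when the fields leave the vacuum. This is called \emph{constraint bifurcation}. Yo and Nester then found that the two pure scalar models pass their nonlinear test \cite{YN99}, whereas the models of higher spin that they examined fail it \cite{YN02}. Since then it has been expected that spin one and spin two always fail, and this is a standard reason for keeping only scalar modes in torsion cosmology \cite{SNY,BHN}.

Further cases have been examined, also by computer algebra \cite{BLHH,Bar}. Beltr\'an Jim\'enez and Maldonado Torralba \cite{BM} argued for the same conclusion from the vector and axial parts of the torsion, whose kinetic terms have opposite signs when the tensor part is omitted. That truncation does not see the constraints which can remove the offending mode from the linear spectrum. We know of no proof that covers the whole family of Lagrangians.

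We give such a proof. In Section \ref{s:boundary} we reduce the kernel of the boundary two-form to that of a finite matrix, and in Section \ref{s:pg} we bring the Lagrangian to a normal form. Section \ref{s:null} shows that stability forces the matrix to have two specific null vectors at the vacuum, one in the coframe and one in the connection, unless the curvature-squared terms are purely scalar. In Section \ref{s:nogo} we compute the entry between these two vectors. It is linear in the curvature, and every particle of spin one or two makes it nonzero (Theorem \ref{t:nogo}). Section \ref{s:scalar} proves the converse and completes the classification (Corollary \ref{c:main}).

The proof also covers parity-odd couplings, outside an explicit set of codimension two on which the statement can fail. For massless torsion it uses a notion of stability that may be stronger than the usual one. These limits are discussed in Remarks \ref{r:stable} and \ref{r:exceptional}. The cosmological constant is zero throughout.

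\section{Classical boundary formalism}\label{s:boundary}

The fields are $\varphi=(e,\omega)$, a coframe and a Lorentz connection, in signature $(-,+,+,+)$. The torsion is $T=d_\omega e$ and the curvature is $F$. Our questions are local. We therefore work on $\RR^4$ with coordinates $(t,x^m)$, take $\Sigma=\{t=0\}$ as a spacelike boundary, and use compactly supported variations. The \emph{vacuum} $\varphi_0$ is $e=(dt,dx^m)$, $\omega=0$.

Let $\cL=\ell\det e$, where $\ell$ is a Lorentz-invariant polynomial of degree at most two in the frame components of $T$ and $F$. Write $q$ for the components of $\varphi$ tangent to $\Sigma$ and $\varphi_t$ for the transversal ones. The \emph{pre-boundary fields} are the values of $(q,\varphi_t,\dot q)$ on $\Sigma$, and the \emph{pre-boundary two-form} is
\[
\widetilde\varpi=\delta\int_\Sigma p\cdot\delta q,\qquad p=\frac{\partial\cL}{\partial\dot q}.
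\]

It is convenient to replace $\dot q$ by $r=(\iota_nT,\iota_nF)|_\Sigma$, where $n$ is the unit normal. The pair $(q,r)$ determines all frame components of $T$ and $F$, and $p$ is the volume density of $\Sigma$ times $\partial\ell/\partial r$. Hence $p$ does not depend on $\varphi_t$, and
\[
p=Wr+p_0(q).
\]
Here $W$ is a symmetric matrix that depends algebraically on $e|_\Sigma$.

At any given point we can arrange $e=(dt,dx^m)$ by a Lorentz transformation, a linear change of the $x^m$, and a change of $\varphi_t$ at fixed $(q,r)$. We call this an \emph{adapted frame}. It shows that $W$ has constant rank, and it identifies each fibre of the bundle $\cN=\ker W$ with the fibre at the vacuum. For variations $\xi,\xi'$ of $q$ put
\begin{equation}\label{e:P}
\cP(\xi,\xi')=\int_\Sigma\left(\xi'\cdot\partial_\xi p-\xi\cdot\partial_{\xi'}p\right),
\end{equation}
with the derivatives taken at fixed $r$. If $\xi$ and $\xi'$ are sections of $\cN$, we may hold $\dot q$ and $\varphi_t$ fixed instead, because the difference lies in the image of $W$.

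\begin{lemma}\label{l:kernel}
There is a skew form $\Pi$ on the fibres of $\cN$, depending smoothly on a finite jet of $(q,r)$, such that $\cP=\int_\Sigma\Pi$ on sections of $\cN$. A variation $\xi$ of $q$ extends to a vector in $\ker\widetilde\varpi$ if and only if $\xi(x)\in\ker\Pi\subset\cN$ for all $x$. The extension is unique up to a variation of $\varphi_t$ and a variation of $r$ with values in $\cN$.
\end{lemma}

\begin{proof}
Let $\cL''$ be the Hessian of $\cL$ with respect to $d\varphi$. By Lorentz invariance, the symmetric form $\cL''(\nu\wedge\xi,\nu\wedge\xi')$ has the same rank for all timelike covectors $\nu$. Its derivative in $\nu$ therefore vanishes on pairs of vectors in its kernel (compare \cite{CKR}). Thus, for $\xi,\xi'\in\cN$ and any covector $\sigma$,
\begin{equation}\label{e:noder}
\cL''(\sigma\wedge\xi,dt\wedge\xi')+\cL''(\sigma\wedge\xi',dt\wedge\xi)=0 .
\end{equation}
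The terms of \eqref{e:P} with derivatives of $\xi$ or $\xi'$ are $\cL''(d\xi,dt\wedge\xi')-\cL''(d\xi',dt\wedge\xi)$. By \eqref{e:noder} with $\sigma=df$, we get $\cP(f\xi,\xi')=\cP(\xi,f\xi')$ for every function $f$. So the differential operator representing $\cP$ on $\cN$ has order zero, and this defines $\Pi$.

If $\rho,\rho'$ are variations of $r$, then
\[
\widetilde\varpi\big((\xi,\rho),(\xi',\rho')\big)=\int_\Sigma(\xi'\cdot W\rho-\xi\cdot W\rho')+\cP(\xi,\xi').
\]
This vanishes for all $\rho'$ exactly when $W\xi=0$. The remaining condition prescribes $W\rho$. It has a solution exactly when $\cP(\xi,\xi')=0$ for all sections $\xi'$ of $\cN$.
\end{proof}

\begin{definition}
The theory is \emph{regular} if the rank of $\Pi$ is constant for all jets of pre-boundary fields near the vacuum.
\end{definition}

\begin{remark}
By Lemma \ref{l:kernel}, this is the constant rank condition on $\ker\widetilde\varpi$ used in \cite{CS}. The image of the Legendre map is cut out by the primary constraints $\xi\cdot(p-p_0)=0$, $\xi\in\cN$, and $\Pi$ is their matrix of Poisson brackets up to sign. So a failure of regularity is a constraint bifurcation at the first step of the Dirac algorithm.
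\end{remark}

We will detect it by the following observation.

\begin{lemma}\label{l:jump}
Let $\Pi_\epsilon$ be a smooth family of skew forms on a finite-dimensional space, and let $u,v\in\ker\Pi_0$. If $\frac{d}{d\epsilon}\Pi_\epsilon(u,v)\neq0$ at $\epsilon=0$, then $\rk\Pi_\epsilon>\rk\Pi_0$ for all small $\epsilon\neq0$.
\end{lemma}

\begin{proof}
The block of $\Pi_\epsilon$ on a complement of $\ker\Pi_0$ is invertible for small $\epsilon$. Its Schur complement is $\Pi_\epsilon|_{\ker\Pi_0}+O(\epsilon^2)$, which is not zero.
\end{proof}

\section{Gravity in the Poincar\'e gauge formalism}\label{s:pg}

\begin{definition}
A \emph{Poincar\'e gauge theory} is given by
\begin{equation}\label{e:lag}
\ell=\tfrac12\big(\lambda R_\omega+\mathsf t(T)+\bb(F)\big),
\end{equation}
where $R_\omega$ is the scalar curvature of $\omega$, and $\mathsf t$, $\bb$ are quadratic forms invariant under $SO_0(3,1)$. It is \emph{parity-invariant} if they are also invariant under spatial inversion.
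\end{definition}

The possible forms $\mathsf t$ and $\bb$ fill spaces of dimension five and ten \cite{BH}. There is no invariant pairing between $T$ and $F$. The Holst term need not be listed, since it differs from a term of type $\mathsf t$ by the Nieh--Yan form. The Nieh--Yan, Euler and Pontryagin forms change neither the field equations nor $\widetilde\varpi$.

We use the same symbol for a quadratic form and for its polarisation. For complex $3\times3$ matrices put $X\cdot X'=\sum X_{ml}X'_{ml}$. Write $X_2$ for the symmetric traceless part of $X$ and $X_1$ for its antisymmetric part. For an antisymmetric pair of Lorentz indices set
\[
f^\pm_l=f_{l0}\pm\tfrac i2\epsilon_{ljk}f_{jk}.
\]
A Lorentz transformation acts on $f^+$ by a matrix $O\in SO(3,\CC)$, and on $f^-$ by $\bar O$.

Apply $+$ to the internal indices of $F$, and $+$ or $-$ to its form indices. This gives complex matrices $\Psi$ and $\Phi$, whose first index comes from the form indices. They transform as $O\Psi O^T$ and $\bar O\Phi O^T$. Let $\Herm$ be the space of Hermitian matrices. It is an irreducible real representation for the second action, and the product $H\cdot H'$ is real and nondegenerate on it. We regard $\Phi$ as an element of $\CC\otimes_\RR\Herm$. A real quadratic form $\beta$ on $\CC$ then extends by
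\[
\beta(yH,y'H')=\beta(y,y')\,H\cdot H' .
\]
The general $\bb$ is a sum of terms $\re(c_2\Psi_2\cdot\Psi_2)$, $\re(c\,\Psi_1\cdot\Psi_1)$, $\beta(\Phi)$ and $\beta_0(\tr\Psi)$. The real and imaginary parts of $\Psi\cdot\Psi-\Phi\cdot\Phi$ are multiples of the Euler and Pontryagin densities, so we can remove the first term. From now on
\begin{equation}\label{e:b}
\bb(F)=\re(c\,\Psi_1\cdot\Psi_1)+\beta(\Phi)+\beta_0(\tr\Psi),
\end{equation}
with $c\in\CC$ and $\beta,\beta_0$ real quadratic forms on $\CC$. The real and imaginary parts of $\tr\Psi$ are multiples of the scalar and pseudoscalar curvatures.

The torsion is equivalent to the contorsion $K_{abc}=-K_{acb}$, the difference between $\omega$ and the Levi-Civita connection of $g=e^*\eta$. Applying $+$ to its last two indices gives a matrix $\sK_{ml}$ for $a=m$ and a vector $\kappa_l$ for $a=0$. Put $k_l=\frac12\epsilon_{lmn}\sK_{mn}$ and $\tau=\kappa+2ik$. Then $(\tr\sK,\tau)$ is a complex four-vector, whose real part is $K^a{}_{ab}$. Up to a divergence,
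\[
R_\omega=R_g-K_a{}^{ac}K^b{}_{bc}-K_{bac}K^{acb}=R_g+\re\mathfrak q(K),
\]
where an expansion in components gives
\[
\mathfrak q(K)=-\sK_2\cdot\sK_2+\tfrac23(\tr\sK)^2-6\,k\cdot k-4i\,\tau\cdot k .
\]
Since $\mathfrak q$ is a complex quadratic form with invariant real part, it is invariant. Up to a divergence, \eqref{e:lag} therefore becomes
\begin{equation}\label{e:normal}
\tfrac12\big(\lambda R_g+\mathsf m(K)+\bb(F)\big),\qquad
\mathsf m(K)=\re(a\,\mathfrak q)+\textstyle\sum_l\theta(\tau_l)-\theta(\tr\sK).
\end{equation}
Here $a\in\CC$, and $\theta$ is a real quadratic form on $\CC$. These five parameters account for all choices of $\mathsf t$. We say that the torsion is \emph{massive} if $\mathsf m$ is nondegenerate. This implies $a\neq0$.

The theory is parity-invariant when $a,c$ are real and $\theta,\beta,\beta_0$ are diagonal in the basis $1,i$ of $\CC$.

\subsection{The linearised theory at rest}
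Consider perturbations of the vacuum that depend only on $t$. They decompose under rotations into sectors of spin $J=0,1,2$. We need the last two. Let $Y$ be a real matrix with $Y\cdot Y=2$, and let the spatial part of the connection be $AY$, with $A(t)\in\CC$.

For $J=2$, take $Y$ symmetric and traceless, and
\begin{equation}\label{e:u2}
\delta e^j=u\,Y_{jm}dx^m,\qquad u\in\RR .
\end{equation}
Then $\sK=(A-\dot u)Y$, and $R_g$ contributes $\dot u^2\,Y\cdot Y$ to the quadratic action.

For $J=1$, take $Y_{ml}=\epsilon_{mlk}s_k$ with $s$ a unit vector. Let $A_0s$ be the time component of the connection, and
\begin{equation}\label{e:u1}
\delta e^0=(\re u)\,s_mdx^m,\qquad \delta e^j=(\im u)\,Y_{jm}dx^m,\qquad u\in\CC .
\end{equation}
This is a local Lorentz transformation combined with a diffeomorphism, so $R_g$ does not contribute. We have $k=As$ and $\kappa=(A_0+\dot u)s$.

In both cases \eqref{e:b} and \eqref{e:normal} give the quadratic Lagrangian
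\begin{equation}\label{e:LJ}
L_J=\sB_J(\dot A)+\sG_J(A)+2\sC_J(w,A)+\sD_J(w),
\end{equation}
with the following entries:
\begin{equation}\label{e:table}
\begin{array}{c|c|c}
 & J=1 & J=2\\\hline
w & A_0+\dot u+2iA\in\CC & \dot u\in\RR\\
\sB_J(A) & \re(cA^2)-\beta(iA) & \beta(A)\\
\sG_J(A) & -3\re(aA^2) & -\re(aA^2)\\
\sC_J(w,A) & \im(awA) & w\re(aA)\\
\sD_J(w) & \frac12\theta(w) & (\lambda-\re a)\,w^2
\end{array}
\end{equation}
For $\sB_1$ we used $AY=(-iA)(iY)$ with $iY\in\Herm$. Taking traces in the basis $1,i$ gives
\begin{equation}\label{e:trace}
\tr\sB_1+\tr\sB_2=0 .
\end{equation}
This is a form of the known linear relation among the kinetic coefficients \cite{SvN,HS}. Note also that $\sB_1=\sB_2=0$ if and only if $c=0$ and $\beta=0$.

For $J=1$, the equation $\partial L_J/\partial w=0$ is the field equation of $A_0$. For $J=2$, the quantity $\partial L_J/\partial w$ is conserved, so it vanishes on every mode of nonzero frequency. We consider solutions on which it vanishes. Then $A$ lies in
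\[
S_J=\{A\in\CC:\ \sC_J(u,A)=0\text{ for all }u\in\ker\sD_J\},
\]
and $w$ is determined by $A$ modulo $\ker\sD_J$. Substituting it in $-(\sG_J+2\sC_J+\sD_J)$ defines a quadratic form $P_J$ on $S_J$. We are left with the \emph{reduced system} on $S_J$, whose Lagrangian and energy are
\[
\sB_J(\dot A)-P_J(A)\qquad\text{and}\qquad \sB_J(\dot A)+P_J(A).
\]
Every solution of the reduced system lifts to a solution of the linearised field equations. Indeed, the part of $w$ in $\ker\sD_J$ is a Lagrange multiplier for the condition $A\in S_J$.

\begin{definition}
The theory is \emph{stable} if $\lambda>0$ and the energy is non-negative on all solutions of the reduced systems for $J=1,2$. It \emph{carries spin $J$} if $\sB_J|_{S_J}\neq0$.
\end{definition}

\begin{remark}\label{r:stable}
For massive torsion $P_J$ is nondegenerate, and the solutions of the reduced system are the torsion particles of spin $J$ in their rest frame. Stability then says that Newton's constant is positive and that none of these particles is a ghost or a tachyon. Nothing is assumed about spin zero.

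For degenerate $\mathsf m$, the condition also concerns solutions of zero four-momentum. It may then be stronger than positivity of the residues of the propagator, the criterion used in \cite{LHL}. We make no claim about massless models that satisfy only the latter.
\end{remark}

Parity-odd terms allow two further ways of removing a mode from the linear spectrum.

\begin{definition}\label{d:exc}
The theory is \emph{exceptional} if one of the following holds.
\begin{enumerate}
\item For $J=1$ or $2$, we have $S_J=\CC$ and $\ker\sB_J$ is a line $\RR z$, with $P_J(z)=0$ but $P_J(z,\cdot)\neq0$.
\item $S_2$ is a line, $\sB_2$ is nondegenerate, and $\sB_2|_{S_2}=0$.
\end{enumerate}
\end{definition}

Each case imposes two equations on the couplings. A parity-invariant theory is never exceptional. In such a theory $S_J$ is spanned by a subset of $\{1,i\}$ and the forms $\sB_J,P_J$ are diagonal, and a diagonal form that vanishes on a basis vector has that vector in its kernel.

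\section{Null directions of stable theories}\label{s:null}

The bundle $\cN$ is the sum of a coframe part and a connection part. At the vacuum, their components of spin $J$ are $\ker\sD_J$ and $\ker\sB_J$, tensored with the space of matrices $Y$. Define
\[
\cU_J=\{u\in\ker\sD_J:\ \sC_J(u,\ker\sB_J)=0\},\qquad \cV_J=\ker\sB_J\cap S_J .
\]
Let $\Pi_0$ be the value of $\Pi$ at the vacuum.

\begin{lemma}\label{l:vacuum}
Different spins are orthogonal for $\Pi_0$. In spin $J=1,2$, the form $\Pi_0$ vanishes on the coframe part and on the connection part, and it pairs the two by a nonzero multiple of $\sC_J$. In particular, the variations with coefficients in $\cU_J$ or in $\cV_J$ lie in $\ker\Pi_0$.
\end{lemma}

\begin{proof}
The first claim follows from rotation invariance. For constant $\xi,\xi'\in\cN$, equation \eqref{e:noder} shows that the derivative terms in $\cP(f\xi,f'\xi')$ form a total derivative. So $\Pi_0$ is the skew part of $\partial^2\cL/\partial q\,\partial\dot q$. This is unchanged by adding a total derivative to $\cL$, and can be read from \eqref{e:LJ} with $A_0=0$. For $u\in\ker\sD_J$, the only term with exactly one time derivative is $2\sC_J(\dot u,A)$.
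\end{proof}

\begin{lemma}\label{l:positive}
Let the theory be stable and not exceptional, and let $J\in\{1,2\}$.
\begin{enumerate}
\item $\sB_J\geq0$ on $S_J$.
\item If $\sB_J|_{S_J}$ is nondegenerate, then $P_J\geq0$.
\item If the theory carries spin $J$, the reduced system has a solution with $\sB_J(\dot A(0))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of $\sB_J|_{S_J}$. It has a complement $S'$ in $S_J$ with $P_J(Z,S')=0$. This is trivial if $Z=0$ or $Z=S_J$. Otherwise $S_J=\CC$ and $Z$ is a line, and $S'$ exists because case (1) of Definition \ref{d:exc} is excluded.

The form $\sB_J$ is nondegenerate on $S'$. Hence the system restricted to $S'$ has a solution for arbitrary $A(0),\dot A(0)\in S'$. These solutions also satisfy the equations in the directions of $Z$. Stability then gives $\sB_J\geq0$ and $P_J\geq0$ on $S'$, and the three claims follow.
\end{proof}

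\begin{proposition}\label{p:null}
Let the theory be stable and not exceptional, with $(c,\beta)\neq(0,0)$. Then $\cU_J\neq0$ for some $J\in\{1,2\}$, and $\cV_2\neq0$.
\end{proposition}

\begin{proof}
The forms $\sB_1$ and $\sB_2$ are not both zero. By \eqref{e:trace}, one of them, say $\sB_J$, takes a negative value. By Lemma \ref{l:positive}(1) we have $S_J\neq\CC$, and therefore $a\neq0$.

Suppose that $\cU_J=0$. Then $\sC_J$ maps $\ker\sB_J$ onto the dual of $\ker\sD_J$. It follows that $\CC=S_J+\ker\sB_J$, so $\sB_J\geq0$ on all of $\CC$. This contradiction proves the first claim.

For the second claim, assume first that $\lambda\neq\re a$, so that $S_2=\CC$. The quadratic form
\[
\sG_2+2\sC_2+\sD_2=-\re\big(a(A-w)^2\big)+\lambda w^2
\]
on $\CC\oplus\RR$ has two positive directions, since $a\neq0$ and $\lambda>0$. Its restriction to the orthogonal complement of the non-isotropic $w$-axis is $-P_2$. Hence $P_2$ takes a negative value. By Lemma \ref{l:positive}(2), $\sB_2$ is degenerate, which means $\cV_2\neq0$.

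If $\lambda=\re a$, then $S_2=\RR\,i\bar a$ and $P_2(i\bar a)=-\lambda|a|^2<0$. Lemma \ref{l:positive}(2) now gives $\sB_2|_{S_2}=0$. Since case (2) of Definition \ref{d:exc} is excluded, $\sB_2$ is degenerate. A degenerate form in two dimensions is semidefinite, so its isotropic vectors lie in its kernel. Thus $\cV_2=S_2\neq0$.
\end{proof}

\section{Boundary structure of Poincar\'e gauge theory}\label{s:nogo}

We now compute the entries of $\Pi$ that we need, away from the vacuum. For a variation $u$ of the coframe and a fixed two-form $f$, let $\partial_uf$ denote the resulting variation of the frame components of $f$.

\begin{lemma}\label{l:entry}
In an adapted frame, let $u$ belong to the coframe part of $\cN$, and let $v,v'$ belong to its connection part. Suppose that $dt\wedge v$ and $dt\wedge v'$ lie in the kernel of $\bb$. Then
\begin{equation}\label{e:entry}
\Pi(v,v')=0,\qquad \Pi(u,v)=\Pi_0(u,v)+\bb\big(\partial_u(dt\wedge v),F\big).
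\end{equation}
\end{lemma}

\begin{proof}
The condition on $v$ is covariant, so it defines a subbundle of $\cN$. Extend $v$ and $v'$ to sections of this subbundle. From \eqref{e:lag},
\[
u\cdot p=\det e\ \mathsf t(dt\wedge u,T),\qquad
v\cdot p=\det e\,\Big(\tfrac\lambda2R(dt\wedge v)+\bb(dt\wedge v,F)\Big),
\]
where $R(\cdot)$ is the contraction that gives the scalar curvature. We differentiate at fixed $\dot q$ and $\varphi_t$. The expression $v\cdot p$ does not depend on $\omega$, and neither does $v'\cdot p$. Hence $\Pi(v,v')=0$.

Varying $\omega$ by $v$ changes $T$ by $v\wedge e$, so $u\cdot\partial_vp$ depends only on $e$. The same holds for the contribution of the $\lambda$-term to $v\cdot\partial_up$. In an adapted frame these two contributions have their vacuum value $\Pi_0(u,v)$.

It remains to vary $\det e\ \bb(dt\wedge v,F)$ by $u$. The terms in which $\det e$ or the components of $F$ are varied vanish, because $dt\wedge v\in\ker\bb$. The last term is the one in \eqref{e:entry}.
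\end{proof}

\begin{theorem}\label{t:nogo}
Let a Poincar\'e gauge theory be stable and not exceptional.
\begin{enumerate}
\item If $(c,\beta)\neq(0,0)$, the theory is not regular.
\item If it carries spin one or two, the linearised field equations have a solution $\varphi_1$ with the following property. Along every smooth family $\varphi_0+\epsilon\varphi_1+O(\epsilon^2)$, the rank of $\Pi$ at the origin exceeds its vacuum value for all small $\epsilon\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $(c,\beta)\neq(0,0)$. By Proposition \ref{p:null} we can choose nonzero elements $u\in\cU_J$ and $z\in\cV_2$. Let $E_{jk}$ be the matrix units. We also write $u$ for the coframe variation \eqref{e:u2} or \eqref{e:u1}, with
\[
Y=E_{12}+E_{21}\quad(J=2),\qquad Y=E_{12}-E_{21}\quad(J=1).
\]
Take $v=z(E_{13}+E_{31})$. By Lemma \ref{l:vacuum}, both $u$ and $v$ lie in $\ker\Pi_0$.

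The two-form $dt\wedge v$ has $\Psi=\Phi=-v$. This matrix is symmetric and traceless, and $\beta(z,\cdot)=0$. So $dt\wedge v\in\ker\bb$ by \eqref{e:b}, and Lemma \ref{l:entry} applies.

If $\delta e^a=u^a{}_m dx^m$, then to first order $dt=e^0-u^0{}_me^m$ and $dx^j=e^j-u^j{}_me^m$. For $f=dt\wedge v$, with the internal index suppressed, this gives
\[
\partial_uf_{l0}=u^m{}_l\,v_m,\qquad \tfrac12\epsilon_{ljk}\,\partial_uf_{jk}=-\epsilon_{ljk}\,u^0{}_j\,v_k .
\]
Hence $\partial_u(dt\wedge v)$ has components
\[
(\Psi,\Phi)=(\gamma\,Y^Tv,\ \bar\gamma\,Y^Tv)=(\gamma zE_{23},\ \bar\gamma zE_{23}),
\]
where $\gamma=u$ for $J=2$ and $\gamma=-iu$ for $J=1$. Write $\bar\gamma E_{23}=H+iH'$ with $H,H'\in\Herm$. Since $\bar\gamma E_{23}$ is not Hermitian, $H'\neq0$. Using $\beta(z,\cdot)=0$ once more, we obtain for a background of curvature $F=(\Psi,\Phi)$
\begin{equation}\label{e:key}
\Pi(u,v)=\re\big(c\gamma z\,(\Psi_1)_{23}\big)+\beta(izH',\Phi).
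\end{equation}

Denote this linear functional of $F$ by $\chi$. It has two properties.
\begin{itemize}
\item[(a)] If $c\neq0$, then $\chi$ is nonzero on the summand $\{\Psi_1\}$.
\item[(b)] If $\beta(y)\neq0$, then $\chi$ is nonzero on the subspace $\{\Phi\in y\,\Herm\}$.
\end{itemize}
For (b), note that $z$ and $iz$ span $\CC$ and that $\beta(z,y)=0$. Therefore $\beta(iz,y)\neq0$.

In particular $\chi\neq0$. Any algebraic curvature $F_1$ is the value at the origin of the linearised curvature of some connection perturbation. Choose one with $\chi(F_1)\neq0$. Lemma \ref{l:jump}, applied in adapted frames, proves (1).

For (2), let $\mathcal C$ be the space of values at the origin of the curvatures of linearised solutions. It is a real representation of the Lorentz group. By Lemma \ref{l:jump}, it is enough to show that $\chi|_{\mathcal C}\neq0$. Suppose that the theory carries spin $J'$. By Lemma \ref{l:positive}(3), $\mathcal C$ contains an element $\Psi=\Phi=yY'$, with $Y'\neq0$ a real matrix of spin $J'$ and $\sB_{J'}(y)>0$. The real representations $\{\Psi_2\}$, $\{\Psi_1\}$ and $\Herm$ are irreducible and pairwise inequivalent. So $\mathcal C$ contains the subrepresentations generated by the $\Psi$-part and by the $\Phi$-part separately.

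If $J'=2$, then $\mathcal C\supset y\,\Herm$ and $\beta(y)>0$, so (b) applies. If $J'=1$, then $\mathcal C$ contains both $\{\Psi_1\}$ and $iy\,\Herm$. Since $\re(cy^2)-\beta(iy)>0$, either $c\neq0$ or $\beta(iy)\neq0$. So (a) or (b) applies.
\end{proof}

The field equations do not exclude the backgrounds in part (2) at any order of perturbation theory.

\begin{proposition}\label{p:formal}
If the torsion is massive and $\lambda\neq0$, every smooth linearised solution on $\RR^4$ is the first-order term of a formal power series solution in $\epsilon$ with smooth coefficients.
\end{proposition}

\begin{proof}
Use the variables $(g,K)$ of \eqref{e:normal}, which removes the local Lorentz symmetry. Let $D(\zeta)$ be the full symbol of the linearised equations, and let $G(\zeta)\xi=\zeta\odot\xi$ be that of the linearised diffeomorphisms.

For small $\zeta$, the $K$-block of $D$ is $\mathsf m+O(\zeta^2)$, which is invertible. Its Schur complement is a nonzero multiple of the linearised Einstein operator, up to $O(\zeta^4)$. For non-null $\zeta$, the kernel of that operator is the image of $G(\zeta)$. Thus $\ker D=\operatorname{Im}G$ over the field of rational functions.

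The map $G(\zeta)$ is injective for every complex $\zeta\neq0$. If $\xi$ is rational and $G\xi$ is polynomial, then $\xi$ is regular on $\CC^4\setminus\{0\}$, hence polynomial. Since $D$ is formally self-adjoint, all polynomial relations among its rows are therefore generated by the linearised Noether identity.

By the Ehrenpreis--Malgrange theorem \cite[\S7.6]{Hor}, a constant coefficient system $D\psi=f$ has a smooth solution on $\RR^4$ whenever $f$ is smooth and satisfies all such relations. If the field equations hold below order $\epsilon^j$, the nonlinear Noether identity shows that their error at order $\epsilon^j$ satisfies the linearised one. The claim follows by induction on $j$.
\end{proof}

We do not claim that this series converges. Any family of exact solutions tangent to $\varphi_1$ exhibits the jump in rank, by Theorem \ref{t:nogo}(2).

\begin{remark}
The Weyl component $\Psi_2$ does not occur in \eqref{e:key}. This entry therefore vanishes on torsion-free Ricci-flat backgrounds, in agreement with the good behaviour found on such backgrounds in \cite{NRR}. The theorem nevertheless applies to torsion bigravity \cite{DN}, which has $\theta=0$ and a stable $2^+$ particle. There the jump is produced by the massive particle itself.
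\end{remark}

\begin{remark}
The covariant BV operator of \cite{CS} gives a minimal BV extension of each theory \eqref{e:lag}. Where all fields of nonzero degree vanish, the degree-zero part of the kernel of its pre-boundary two-form is $\ker\widetilde\varpi$. So in the situation of Theorem \ref{t:nogo} this extension has no BV-BFV reduction. In contrast with \cite{CS}, restricting to diffeomorphisms tangent to the boundary does not remove the obstruction.
\end{remark}

\section{Scalar torsion}\label{s:scalar}

It remains to consider the theories in which $\bb$ depends only on $\tr\Psi$. They include the models of \cite{YN99,BHN}. They carry neither spin one nor spin two, since $\sB_1=\sB_2=0$.

\begin{theorem}\label{t:scalar}
If $c=0$, $\beta=0$ and $a\neq0$, the theory is regular.
\end{theorem}

\begin{proof}
The connection part of $\cN$ consists of all $v$ with $\tr v\in\ker\beta_0$. For each of them $dt\wedge v\in\ker\bb$. By Lemma \ref{l:entry}, in an adapted frame
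\[
\Pi=\begin{pmatrix}\Pi_{ee}&\Pi_{e\omega}\\-\Pi_{e\omega}^T&0\end{pmatrix}.
\]
The block $\Pi_{e\omega}$ depends on the background only through $\tr\Psi$. It is therefore rotation invariant and respects the decomposition by spin.

In spins one and two we have $\ker\sB_J=\CC$ and $a\neq0$. By \eqref{e:table} and Lemma \ref{l:vacuum}, the block has no kernel on the coframe side at the vacuum. The same holds for small $\tr\Psi$.

In spin zero, the coframe variation is a multiple of the identity matrix. Then $\partial_u(dt\wedge v)$ is a multiple of $dt\wedge v$, so the second term of \eqref{e:entry} vanishes and the block is constant.

Hence $\Pi_{e\omega}$ has constant rank near the vacuum. Its kernel $\cU$ on the coframe side has dimension at most one. Now
\[
\rk\Pi=2\rk\Pi_{e\omega}+\rk(\Pi_{ee}|_{\cU}),
\]
and the last term is zero because $\Pi_{ee}$ is skew.
\end{proof}

Combining Theorems \ref{t:nogo} and \ref{t:scalar} gives the classification.

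\begin{corollary}\label{c:main}
A stable parity-invariant Poincar\'e gauge theory with massive torsion is regular if and only if, up to the Euler density, $\bb$ is a linear combination of the squares of the scalar and pseudoscalar curvatures. In particular, every torsion particle of a regular theory in this class has spin zero.

The same holds for non-exceptional theories with parity-odd couplings, if one also allows the Pontryagin density and the product of the two scalars.
\end{corollary}

\begin{remark}\label{r:exceptional}
The exceptional couplings cannot be included. Take $\lambda=2$, $a=1$, $\theta(w)=\frac12|w|^2$ and $\beta(x+iy)=-(y-\sqrt2x)^2$. Choose $c$ so that $\sB_1(A)=\frac32|A|^2$, and choose $\beta_0$ so that the connection has a nondegenerate kinetic form in spin zero. Then
\[
P_1(A)=3\re(A^2)+4|A|^2>0,\qquad P_2(x+iy)=2x^2-y^2 .
\]
The kernel of $\sB_2$ is spanned by $z=1+i\sqrt2$, and $P_2(z)=0$. The reduced system of spin two has only the zero solution. So the theory is stable and carries spin one.

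The kinetic coefficient of the coframe in spin zero is $\frac23(\re a-\lambda)-\theta(1)\neq0$. Thus $\cN$ consists only of the connection variations $zY$ of spin two, and $\Pi=0$ by Lemma \ref{l:entry}. This theory is regular. Whether such parity-violating theories bifurcate at a later step of the Dirac algorithm is not decided by the boundary two-form, and we leave that question open.
\end{remark}

\end{document}
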